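\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\K}{{\mathcal K}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\SSS}{{\mathcal S}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ii}{{\mathbf i}}

\begin{document}

\title[Braid group cohomology and classes not of finite type]{Coaxial circles, braid group cohomology and incompleteness of finite type classes of spaces of links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that rational finite type (Vassiliev) cohomology classes are not complete in the cohomology of the space of links in $\R^3$, a link being an oriented submanifold with $m\geq 2$ numbered components. The missing classes come from the pure braid group. The family of all collections of $m$ coaxial circles carries $m!-1$ independent homology classes of positive dimensions of the space of links, and every finite type class, of whatever order, vanishes on all of them. In particular, the class counting the passages of one of two unlinked circles through the other cannot be approximated by finite type classes.

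The same is proved for non-split torus links in $S^3$. For knots, and for parametrized links, the completeness problem remains open.
\end{abstract}

\maketitle

\section{Main results}

Fix $m\geq 2$. Let $\K$ be the space of smooth maps to $\R^3$ of the disjoint union of $m$ numbered oriented circles, let $\Sigma\subset\K$ be the {\em discriminant}, consisting of the maps which are not embeddings, and put $\E=\K\setminus\Sigma$. A {\em link} is the image of such an embedding, with its components numbered and oriented. The space of links $\LL$ is the base of the principal bundle $\pi:\E\to\LL$ with fiber $(\mathrm{Diff}^+S^1)^m\simeq (S^1)^m$.

Simplicial resolutions of discriminants \cite{cs} produce cohomology classes of spaces of knots and links in all dimensions, called classes of {\em finite type}. In \S 7 of \cite{V}, Vassiliev raises for long knots the question whether these classes are complete in the whole cohomology, and expresses the hope of constructing classes that cannot be reduced to them. The main tool of \cite{V} is the cohomology of configuration spaces of the half-plane. We show that for links this cohomology supplies such classes.

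The simplest example is the leapfrogging of two smoke rings. Take two disjoint round circles with a common axis. They meet a half-plane bounded by the axis at two points; let one of these points go once around the other. We obtain a loop in $\LL$, which has infinite order in the homology group. It turns out that no rational class of finite type can see this loop.

\begin{definition} \rm \label{order}
Let $\SSS_r$ be the space of immersions $\varphi\in\K$ whose only multiple points are $r$ numbered double points, with non-parallel tangent vectors at each of them. A double point can be removed positively or negatively. Thus any map $\psi:Y\to\SSS_r$ of a compact polyhedron has $2^r$ {\em resolutions} $\psi_s:Y\to\E$, $s\in\{+1,-1\}^r$, well defined up to homotopy.

Let $A$ be an abelian group. A class $u\in H^*(\E,A)$ has {\em order $\leq n$} if
\begin{equation}\label{bl}
\sum_s s_1\cdots s_{n+1}\ \psi_s^*(u)=0
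\end{equation}
for any map $\psi:Y\to\SSS_{n+1}$. A class $u\in H^*(\LL,A)$ has order $\leq n$ if $\pi^*(u)$ does. A class is of {\em finite type} if it has order $\leq n$ for some $n$.
\end{definition}

In dimension $0$ this is the usual definition of finite type invariants \cite{BL}. In higher dimensions it is at least as wide as the original one, so our vanishing theorems apply to all classes of \cite{cs}.

\begin{proposition}\label{vass}
Any class in $H^*(\E,A)$ given by linking numbers with cycles in the $n$-th term of the resolved discriminant has order $\leq n$. If $A$ is a ring, then the product of classes of orders $\leq n$ and $\leq n'$ has order $\leq n+n'$.
\end{proposition}

This is proved in \S \ref{resol}.

\begin{definition} \rm
A set of classes in $H^k(\LL,\Q)$ is {\em complete} if every non-zero element of $H_k(\LL,\Q)$ is detected by one of them. For a vector subspace, this means that any cohomology class agrees, on any given finite collection of cycles, with a class from this subspace.
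\end{definition}

\subsection{Results for links in $\R^3$}

Let $\R^2_+=\{z\in\C\mid \mathrm{Re}\,z>0\}$, and let $F_m$ be the space of ordered collections $(z_1,\dots,z_m)$ of distinct points of $\R^2_+$. It is the classifying space of the pure braid group. By Arnold's theorem \cite{Ar}, the groups $H_*(F_m,\Z)$ are free, their Poincar\'e polynomial is
\begin{equation}\label{poin}
(1+t)(1+2t)\cdots(1+(m-1)t),
\end{equation}
and the ring $H^*(F_m,\Z)$ is generated by the one-dimensional classes $a_{ij}$, the winding numbers of the differences $z_i-z_j$.

Define the embedding $\kappa:S^1\times\R^2_+\to\R^3$, where $S^1=\R/2\pi\Z$, by
$$\kappa(t,z)=(\mathrm{Re}\,z\,\cos t,\ \mathrm{Re}\,z\,\sin t,\ \mathrm{Im}\,z).$$
Let $\Phi:F_m\to\LL$ send a configuration to the link formed by the coaxial circles $\kappa(S^1,z_1),\dots,\kappa(S^1,z_m)$.

\begin{theorem}\label{mthm}
1. The homomorphism $\Phi^*:H^*(\LL,\Z)\to H^*(F_m,\Z)$ is surjective.

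2. If a class $u\in H^k(\LL,A)$, $k\geq1$, has order $\leq n$, then $\Phi^*(u)$ is annihilated by the number $2\,\mathrm{lcm}(1,2,\dots,n+1)$. In particular, $\Phi^*(u)=0$ for any class $u$ of finite type and of positive dimension with coefficients in $\Z$, $\Q$ or $\R$.
\end{theorem}

\begin{corollary}\label{cor1}
For any $k=1,\dots,m-1$ the classes of finite type are not complete in $H^k(\LL,\Q)$. They all vanish on a subspace of $H_k(\LL,\Q)$ whose dimension is the coefficient of $t^k$ in $($\ref{poin}$)$; the sum of these dimensions is $m!-1$. The same is true for the ring generated by the classes of finite type together with all link invariants, of finite type or not.
\end{corollary}

\noindent
Indeed, $\Phi_*$ is injective by statement 1, and its image in positive dimensions is annihilated by statement 2. Link invariants are constant on the connected space $F_m$. \hfill $\diamond$ \medskip

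The classes which cannot be approximated are explicit. They are the products of classes $\eta_{ij}$, defined in \S \ref{wind}, which count the passages of the $i$-th component through the $j$-th one.

\begin{corollary}\label{cor2}
Every class of finite type in $H^1(\LL,\Q)$ vanishes identically on the component of the trivial link, although the first Betti number of this component is $m(m-1)$.
\end{corollary}

\subsection{Results for finite coefficients}

Modulo a prime the missing classes reappear, but their orders grow with the prime. We write $\Z_p$ for $\Z/p\Z$.

\begin{theorem}\label{mthm2}
Let $p$ be a prime. Any element of $H^*(F_m,\Z_p)$ is induced by $\Phi$ from a class of finite type, and any element of $H^1(F_m,\Z_p)$ from a class of order $\leq p$. If $p$ is odd, then no non-zero element of positive dimension is induced from a class of order $\leq p-2$.
\end{theorem}

\subsection{Results for links in $S^3$}

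The links in Theorem \ref{mthm} are split, but this is not essential. Let $\LL(S^3)$ be the space of links in $S^3$. A cohomology class of this space is said to have order $\leq n$ if its restriction to the links in $\R^3=S^3\setminus\{\mbox{point}\}$ does.

For coprime integers $\alpha,\beta\geq2$, consider the circle action
\begin{equation}\label{act}
(v,w)\mapsto(e^{\ii\alpha t}v,\ e^{\ii\beta t}w),\qquad \ii=\sqrt{-1},
\end{equation}
on $S^3\subset\C^2$. Its free orbits are parametrized by the values $z=v^\beta/w^\alpha\in\C^*$. Let $\Phi':F_m\to\LL(S^3)$ send a configuration to the union of the orbits with $z=z_1,\dots,z_m$. This union is the torus link of type $(m\alpha,m\beta)$.

\begin{theorem}\label{mthm3}
Both statements of Theorem \ref{mthm} remain true with $\LL(S^3)$ and $\Phi'$ in place of $\LL$ and $\Phi$.
\end{theorem}

\begin{remark} \rm
Our theorems do not settle the question of \cite{V} for long knots, nor the question whether finite type invariants distinguish all knots or links. The proof needs at least two components, and it uses the fact that links are not parametrized. On the parametrized trivial links the classes $\pi^*(\eta_{ij})$ agree with some classes $\omega_{ij}\in H^1(\E,\Z)$ of order $\leq 1$, see \S \ref{wind}. These do not descend to $\LL$, and Theorem \ref{mthm} says that no correction of higher order can repair this.
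\end{remark}

\begin{remark} \rm
We know of no earlier example of a non-zero rational homology class, of a space of knots or links in $\R^3$ or $S^3$, on which all classes of finite type vanish. The closest result is in dimension $0$ and in another manifold: Eisermann \cite{E} showed that rational invariants of finite type do not distinguish all knots in $S^2\times S^1$. He combines torsion in spherical braid groups with the polynomial behavior of finite type invariants under twisting, found by Dean \cite{D} and Trapp \cite{T}. We use the same polynomial behavior. In our case the twisting acts on cycles, and these are torsion for all numbers of twists except zero.

The classes $\eta_{ij}$ resemble Milnor's triple linking number \cite{Mi}, which also has an indeterminacy given by the pairwise linking numbers. However, when the latter vanish, the square of Milnor's number is a coefficient of the Conway polynomial \cite{Co}, so that it is detected in a higher order.

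For recent constructions of one-dimensional finite type classes of spaces of knots see \cite{Mo} and \cite{Zh}; the latter paper also gives criteria for their descent to unparametrized knots.
\end{remark}

\section{Scheme of proof of Theorem \ref{mthm}}\label{scheme}

Statement 1 follows from Arnold's theorem and the following lemma.

\begin{lemma}\label{le1}
For any $i\neq j$ there is a class $\eta_{ij}\in H^1(\LL,\Z)$ such that $\Phi^*(\eta_{ij})=\pm a_{ij}$.
\end{lemma}

To prove statement 2 we choose convenient generators of $H_k(F_m,\Z)$. Fix $i\neq j$. Let $X$ be a compact polyhedron, and let $z_l:X\to\R^2_+$, $l\neq j$, be $m-1$ continuous maps whose values at any point of $X$ are pairwise distinct. For small $\varepsilon>0$ the additional point
$$z_j(\theta,x)=z_i(x)+\varepsilon e^{\ii\theta}$$
completes them to a map $S^1\times X\to F_m$. For any $\xi\in H_{k-1}(X,\Z)$, the image of $[S^1]\times\xi$ in $H_k(F_m,\Z)$ will be called a {\em tube class}.

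\begin{lemma}\label{le2}
If $k\geq1$, then the group $H_k(F_m,\Z)$ is generated by tube classes.
\end{lemma}

We fix a tube class $c$ and twist the corresponding family of links. For any smooth function $b:S^1\to\C$ define the map $\Lambda_b:S^1\times X\to\K$ as follows. The components of $\Lambda_b(\theta,x)$ with numbers $l\neq j$ are the circles $t\mapsto\kappa(t,z_l(x))$, and the $j$-th component is
\begin{equation}\label{twist}
t\mapsto\kappa\bigl(t,\ z_i(x)+\varepsilon e^{\ii\theta}b(t)\bigr).
\end{equation}
Here $\varepsilon$ is so small that, for any $x\in X$, the closed disc of radius $\varepsilon\max|b|$ about $z_i(x)$ lies in $\R^2_+$ and contains none of the other points $z_l(x)$.

If $b$ has no zeros, then $\Lambda_b$ takes values in $\E$. Its homotopy class in this space depends only on the winding number $D$ of $b$ about $0$, since any two non-vanishing functions with the same winding number are homotopic through such functions. Thus we obtain well defined classes
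$$c_D=(\pi\circ\Lambda_b)_*([S^1]\times\xi)\in H_k(\LL,\Z),\qquad D\in\Z.$$
Taking $b\equiv1$ we see that $c_0=\Phi_*(c)$.

\begin{lemma}\label{le3}
For any $D$ we have $2D\,c_D=0$.
\end{lemma}

\begin{lemma}\label{le4}
If $u\in H^k(\LL,A)$ has order $\leq n$, then
\begin{equation}\label{diff}
\sum_{D=0}^{n+1}(-1)^D\binom{n+1}{D}\langle u,c_D\rangle=0.
\end{equation}
\end{lemma}

Put $N=2\,\mathrm{lcm}(1,\dots,n+1)$. By Lemma \ref{le3}, multiplication by $N$ annihilates all terms of (\ref{diff}) with $D\geq1$. Hence $N\langle\Phi^*(u),c\rangle=N\langle u,c_0\rangle=0$. By Lemma \ref{le2}, the class $N\Phi^*(u)$ vanishes on all of $H_k(F_m,\Z)$. The homology of $F_m$ is free, so this class is zero. Theorem \ref{mthm} is thus reduced to Lemmas \ref{le1}--\ref{le4}.

\section{Proof of Lemma \ref{le1}}\label{wind}

Let $K$ be an oriented knot and $y\in\R^3\setminus K$. The radial projection of $K$ from $y$ bounds a 2-chain in the unit sphere. Its signed area, divided by $4\pi$, is a well defined element $\Omega(K,y)\in\R/\Z$, the {\em solid angle}. It depends continuously on $K$ and $y$. By the Gauss formula, the degree of $\Omega(K,\cdot)$ along a closed curve in $\R^3\setminus K$ is, with a suitable choice of sign, the linking number of this curve with $K$.

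Denote the components of a link by $K_1,\dots,K_m$ and their linking numbers by $l_{ij}$. Let $\LL^0\subset\LL$ be the union of the connected components on which all $l_{ij}$ vanish. For a link in $\LL^0$ the function $\Omega(K_j,\cdot):K_i\to\R/\Z$ has degree $0$, so it lifts to a real function, unique up to adding an integer. The mean value of this lift with respect to arc length defines a continuous map
$$\vartheta_{ij}:\LL^0\to\R/\Z.$$
Let $\eta_{ij}\in H^1(\LL,\Z)$ be the class which is induced by $\vartheta_{ij}$ from the fundamental class of the circle on $\LL^0$, and is zero on the other components of $\LL$.

The image of $\Phi$ lies in $\LL^0$. By rotational symmetry,
$$\vartheta_{ij}\circ\Phi=\Omega\bigl(\kappa(S^1,z_j),\kappa(0,z_i)\bigr).$$
This function depends only on the point $(z_i,z_j)$ of the space $F_2\simeq S^1$. When $z_i$ goes once around a fixed $z_j$, the point $\kappa(0,z_i)$ describes a meridian of $K_j$, so the function has degree $\pm1$. Hence $\Phi^*(\eta_{ij})=\pm a_{ij}$. \hfill $\diamond$ \medskip

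We will also need a parametrized version of these classes. Let $*$ be a base point of the $i$-th circle. The map $\varphi\mapsto\Omega(K_j,\varphi(*))$ is defined on the whole space $\E$ and gives a class $\omega_{ij}\in H^1(\E,\Z)$.

\begin{lemma}\label{le5}
1. On $\pi^{-1}(\LL^0)$ we have $\omega_{ij}=\pi^*(\eta_{ij})$.

2. On the loop in $\E$ which rotates the parameter of the $i$-th circle once, $\omega_{ij}$ takes the value $l_{ij}$. On the similar loops for the other circles it vanishes.

3. The class $\omega_{ij}$ has order $\leq1$.
\end{lemma}

\noindent
{\it Proof.} 1. The mean value of the lift of $\Omega(K_j,\cdot)$ minus its value at $\varphi(*)$ is a well defined real function, so our two maps to $\R/\Z$ are homotopic.

2. Along the first loop the point $\varphi(*)$ runs once over $K_i$. Along the other loops neither this point nor the set $K_j$ moves.

3. The affine subspaces of $\K$ given by the conditions $\varphi(*)=\varphi(t)$, where $t$ runs over the $j$-th circle, sweep out a cooriented cycle of codimension $2$. It lies in $\Sigma$ and, being parametrized by single chords $(*,t)$, lifts to the first term of the resolution. The function $\Omega(K_j,\varphi(*))$ is defined everywhere outside this cycle and has degree $1$ on a small positively oriented circle around it. Therefore $\omega_{ij}$ is the linking number with this cycle, and Proposition \ref{vass} applies. \hfill $\diamond$

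\section{Proofs of Lemmas \ref{le2}--\ref{le4}}\label{lem}

\noindent
{\it Proof of Lemma \ref{le2}.} We use induction on $m$, starting from the contractible space $F_1$. The space $F_m$ is obtained from $F_{m-1}\times\R^2_+$ by removing the $m-1$ disjoint closed submanifolds $\{z_m=z_i\}$. They have codimension $2$, and their normal bundles are trivialized by the functions $z_m-z_i$. By the Gysin sequence, the kernel of the map $H_k(F_m,\Z)\to H_k(F_{m-1},\Z)$ is generated by tube classes with $j=m$. On the other hand, any tube class of $F_{m-1}$ is the image of a tube class of $F_m$: add a constant point $z_m$ far from the compact set swept out by the other points. \hfill $\diamond$ \medskip

\noindent
{\it Proof of Lemma \ref{le3}.} Take $b(t)=e^{\ii Dt}$ and put $\lambda=\pi\circ\Lambda_b$. Let $R_s\in SO(3)$ be the rotation through the angle $s$ about the common axis, so that $R_s\kappa(t,z)=\kappa(t+s,z)$. It preserves all components with numbers $l\neq j$ as oriented submanifolds. It takes the curve (\ref{twist}) with $\theta=0$ to the curve
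$$t\mapsto\kappa\bigl(t+s,\ z_i(x)+\varepsilon e^{-\ii Ds}e^{\ii D(t+s)}\bigr),$$
which differs from the curve (\ref{twist}) with $\theta=-Ds$ only by a shift of the parameter. Thus in $\LL$ we have
\begin{equation}\label{rot}
R_s\,\lambda(0,x)=\lambda(-Ds,x).
\end{equation}
Consider both sides as maps of $S^1\times X$, with coordinates $(s,x)$. The right-hand side takes $[S^1]\times\xi$ to $-D\,c_D$. The left-hand side factors through $SO(3)\times X$, and the class of the loop $\{R_s\}$ lies in the group $H_1(SO(3),\Z)=\Z_2$. Hence $2D\,c_D=0$. \hfill $\diamond$ \medskip

\noindent
{\it Proof of Lemma \ref{le4}.} Choose distinct points $w_a=e^{\ii t_a}$, $a=1,\dots,n+1$, of the unit circle, and put
\begin{equation}\label{prod}
b(t)=\prod_{a=1}^{n+1}(e^{\ii t}-w_a).
\end{equation}
Each map $\Lambda_b(\theta,x)$ is an immersion, because all its components are transversal to the half-planes $t=\mbox{const}$. Its only multiple points are the $n+1$ intersections of the $i$-th and $j$-th components at $t=t_a$. The tangent vectors there are not parallel, since $b'(t_a)\neq0$. So $\Lambda_b$ is a map $S^1\times X\to\SSS_{n+1}$.

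Replace $w_a$ by $(1+\delta)w_a$ in (\ref{prod}). The derivative of $b(t_a)$ with respect to $\delta$ equals $\ii\,b'(t_a)$. Thus at the $a$-th double point the $j$-th component moves transversally to the plane spanned by the two tangent vectors, and the two signs of $\delta$ give the two resolutions of this point. The sign of the resolution is determined by the change of the linking number $l_{ij}$, so the correspondence between the signs is the same for all $a$, $\theta$ and $x$.

The $2^{n+1}$ resolutions of $\Lambda_b$ are therefore the maps $\Lambda_{\tilde b}$, where $\tilde b$ is obtained by moving each $w_a$ slightly into or out of the unit disc. If $D$ of these points are moved inside, then $\tilde b$ has no zeros and its winding number is $D$. There are $\binom{n+1}{D}$ such choices. Evaluating the identity (\ref{bl}) for $\pi^*(u)$ on the class $[S^1]\times\xi$, we obtain (\ref{diff}). \hfill $\diamond$ \medskip

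Theorem \ref{mthm} is proved.

\section{Proofs of Corollary \ref{cor2} and Theorem \ref{mthm2}}

\noindent
{\it Proof of Corollary \ref{cor2}.} The fundamental group of the component of the trivial link in $\LL$ is isomorphic to the group of automorphisms of the free group of rank $m$ which send each generator to a conjugate of itself, see \cite{G}, \cite{BH}. This group has $m(m-1)$ generators \cite{Mc}. So it is enough to find in this component $m(m-1)$ loops, independent in rational homology, on which all rational classes of finite type vanish.

For $i<j$ take a loop in $F_m$ on which $a_{ij}=a_{ji}$ is equal to $1$ and all other Arnold classes vanish. Let $\rho_{ij}$ be its image under $\Phi$, and let $\rho'_{ij}$ be obtained from $\rho_{ij}$ by reversing the orientation of $K_j$. Both loops consist of trivial links. Reversal of a component preserves the class of finite type classes, so by Theorem \ref{mthm} these classes vanish on both loops.

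By Lemma \ref{le1}, the classes $\eta_{ij}$ and $\eta_{ji}$ take values $\pm1$ on $\rho_{ij}$, and the other classes $\eta_{kl}$ vanish on it. Reversal of $K_j$ changes the sign of $\eta_{kl}$ if $l=j$ and preserves it otherwise. In particular it changes $\eta_{ij}$ but not $\eta_{ji}$. Hence the $m(m-1)$ loops $\rho_{ij},\rho'_{ij}$ are independent. \hfill $\diamond$ \medskip

\noindent
{\it Proof of Theorem \ref{mthm2}.} The last statement follows from Theorem \ref{mthm}, because $2\,\mathrm{lcm}(1,\dots,p-1)$ is invertible modulo an odd prime $p$.

The linking number $l_{ij}$ has order $\leq 1$. By Lemma \ref{le5} and Proposition \ref{vass}, the class
$$(1-l_{ij}^{\,p-1})\,\omega_{ij}\in H^1(\E,\Z_p)$$
has order $\leq p$. It is zero on the components where $p$ does not divide $l_{ij}$. On the other components it equals $\omega_{ij}$ and, by statement 2 of Lemma \ref{le5}, vanishes on the fundamental group of the fiber of $\pi$. Therefore it descends to a class in $H^1(\LL,\Z_p)$. The map $\pi^*$ is injective in dimension $1$, so on $\LL^0$ this class is the reduction of $\eta_{ij}$, and $\Phi^*$ takes it to $\pm a_{ij}$. These classes span $H^1(F_m,\Z_p)$, and their products span the cohomology in higher dimensions. \hfill $\diamond$

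\begin{remark} \rm
The space $\LL$ does have non-zero rational classes of finite type in dimension $1$. For $m\geq3$, the class $l_{13}\,\omega_{12}-l_{12}\,\omega_{13}$ has order $\leq 2$ and descends to $\LL$ by Lemma \ref{le5}. It takes the value $\pm1$ on the loop which carries a small Hopf link $K_1\cup K_3$ through a circle $K_2$. So the passage of a circle through another one becomes visible as soon as the travelling circle is linked with a third one.
\end{remark}

\section{Proof of Theorem \ref{mthm3}}

The orbits of (\ref{act}) with $z\in\R^2_+$ form a trivial principal circle bundle. Hence there is an embedding $\kappa':S^1\times\R^2_+\to S^3$ which takes $S^1\times\{z\}$ to the orbit over $z$, and in which the action (\ref{act}) is the shift of the first coordinate. Its image misses the two exceptional orbits, and we identify $\R^3$ with the complement of a point on one of them.

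We define the classes $c_D\in H_k(\LL(S^3),\Z)$ as in \S \ref{scheme}, with $\kappa'$ in place of $\kappa$. All families $\Lambda_b$ lie in $\R^3$, so the proof of Lemma \ref{le4} is unchanged. The identity (\ref{rot}) holds with the rotations (\ref{act}) in place of $R_s$, and $H_1(SO(4),\Z)=\Z_2$, so Lemma \ref{le3} also remains true. This proves statement 2.

For statement 1 it is enough to extend the classes $a_{ij}$ to the component of $\LL(S^3)$ containing our torus link $L$. The complement $S^3\setminus L$ is Seifert fibered over the sphere with $m$ punctures and two cone points of orders $\alpha\neq\beta$. This orbifold is hyperbolic. The center of $\pi_1(S^3\setminus L)$ is generated by a free orbit, the quotient by the center is the fundamental group $\Gamma$ of the orbifold, and the meridians of $L$ project to the loops around the punctures.

We use the Dehn--Nielsen--Baer theorem for Fuchsian groups, see \cite{MH} and \S 5.8 of \cite{ZVC}. In our situation it says that the pure mapping class group of the sphere with these $m+2$ marked points is isomorphic, via its natural action, to the group of outer automorphisms of $\Gamma$ preserving the conjugacy class of the positive loop around each puncture. This mapping class group is the fundamental group of the space
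$$\mathcal M=\{(z_1,\dots,z_m)\in(\C^*)^m\mid z_i\neq z_j \mbox{ for } i\neq j\}/\C^* .$$

By the isotopy extension theorem, a loop in $\LL(S^3)$ based at $L$ defines an outer automorphism of $\pi_1(S^3\setminus L)$ preserving the conjugacy class of each oriented meridian. Passing to $\Gamma$, we get a homomorphism
$$h:\pi_1(\LL(S^3),L)\to\pi_1(\mathcal M).$$
If the loop comes from $F_m$, then the ambient isotopy can be taken in the form $\kappa'(t,z)\mapsto\kappa'(t,g_s(z))$, where $g_s$ is a compactly supported isotopy of $\R^2_+$ moving the configuration along this loop. Hence $h\circ\Phi'_*$ is induced by the obvious map $F_m\to\mathcal M$.

The winding number of the function $(z_i-z_j)/z_1$ is a homomorphism $\pi_1(\mathcal M)\to\Z$. Its composition with $h$ is a one-dimensional cohomology class of our component. On $F_m$ this class is equal to $a_{ij}$, since $z_1$ stays in a half-plane. \hfill $\diamond$

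\section{Classes of finite order and the resolved discriminant}\label{resol}

Here we prove Proposition \ref{vass}. We first recall the setting of \cite{cs}. One takes an increasing sequence of generic finite-dimensional affine subspaces $\K_j\subset\K$ with dense union. The set $\K_j\cap\Sigma$ has a simplicial resolution, which is a proper map onto it from a space filtered by closed subsets $\sigma_1(j)\subset\sigma_2(j)\subset\cdots$.

We need only the following property of this construction. Over the immersions whose multiple points are double points with non-parallel tangents, a point of the resolution is an immersion together with a point of the simplex spanned by its double points. It belongs to $\sigma_n(j)$ if and only if it lies in a face with at most $n$ vertices.

The hypothesis on the class $u$ is that, for all large $j$, the coboundary of its restriction in
$$H^*(\K_j,\K_j\setminus\Sigma;A)\simeq\bar H_*(\K_j\cap\Sigma,A)$$
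is the image of an element of $\bar H_*(\sigma_n(j),A)$. Here $\bar H_*$ is Borel--Moore homology.

Let $C\subset\R^{n+1}$ be the union of the coordinate hyperplanes, and $C_a$ the union of all of them except the $a$-th one. Let $\Delta$ be the set of pairs $(x,\tau)$, where $x\in\R^{n+1}$ and $\tau$ is a point of the standard simplex with vertices $1,\dots,n+1$, such that the support of $\tau$ has at most $n$ elements and $x_a=0$ for all $a$ in this support. It projects properly onto $C$ (or is empty, if $n=0$).

\begin{lemma}\label{le6}
The group $\bar H_*(\Delta,\Z)$ is free and concentrated in dimension $n$. It has a basis, each element of which is supported over one of the sets $C_a$.
\end{lemma}

\noindent
{\it Proof.} For a set $S$ of indices with $1\leq|S|\leq n$, the pairs $(x,\tau)$ such that $\tau$ has support $S$ form an open cell $e_S$ of dimension $(n+1-|S|)+(|S|-1)=n$. The union $\Delta_S$ of the cells $e_{S'}$ with $S'\subset S$ is closed. Add the cells in the order of increasing $|S|$. Since all cells have the same dimension, the long exact sequences in Borel--Moore homology break into short ones. Hence the homology of $\Delta$ is free and concentrated in dimension $n$, and each $\Delta_S$ carries a class restricting to the fundamental class of $e_S$. These classes form a basis of $\bar H_n(\Delta,\Z)$, as they are triangular with respect to the inclusion of the sets $S$. Finally, $\Delta_S$ projects into $C_a$ for any $a\notin S$. \hfill $\diamond$ \medskip

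\noindent
{\it Proof of Proposition \ref{vass}.} Let $\psi:Y\to\SSS_{n+1}$ be given. Near any point of $\SSS_{n+1}$, the discriminant is the normal crossing of $n+1$ cooriented hypersurfaces, one for each double point. Approximate $\psi$, together with $n+1$ vector fields along $\psi$ removing its double points, by elements of $\K_j$ and vectors parallel to $\K_j$. By the implicit function theorem, for large $j$ the map $\psi$ is homotopic in $\SSS_{n+1}$ to a map into the manifold $Z$ of those points of $\SSS_{n+1}$ at which $\K_j$ meets this stratum transversally. So we can assume that $\psi(Y)\subset Z$.

Put $U=Z\times\R^{n+1}$. A tubular neighborhood gives a local diffeomorphism $e:U\to\K_j$ extending the natural map of $Z\times\{0\}$, such that $e(y,x)$ is an immersion with one double point, with non-parallel tangents, for each vanishing coordinate of $x$, and with no other multiple points. Then $e^{-1}(\Sigma)=Z\times C$, and the pullback of $\sigma_n(j)$ is $Z\times\Delta$. The resolutions $\psi_s$ are represented by the maps $y\mapsto e(\psi(y),s)$.

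Borel--Moore homology classes and Poincar\'e duality pull back under local diffeomorphisms. Therefore the coboundary of $e^*(u)$ in $H^*(U,U\setminus(Z\times C);A)$ is dual to a class coming from $\bar H_*(Z\times\Delta,A)$. By Lemma \ref{le6} and the K\"unneth formula, it is a sum of classes coming from the groups $H^*(U,U\setminus(Z\times C_a);A)$, $a=1,\dots,n+1$. Any element of such a group is the coboundary of a class of $U\setminus(Z\times C_a)$, since the inclusion of this set into $U$ is injective in cohomology. It follows that
$$e^*(u)=u_1+\dots+u_{n+1}+u',$$
where $u_a$ extends to $U\setminus(Z\times C_a)$ and $u'$ extends to $U$. Two maps $y\mapsto(\psi(y),s)$ which differ only in the sign $s_a$ are homotopic in $U\setminus(Z\times C_a)$. Hence the alternating sum (\ref{bl}) vanishes for each $u_a$, and also for $u'$. This proves the first statement.

For the second statement, let $\psi:Y\to\SSS_r$ with $r=n+n'+1$, and let $u$, $u'$ have orders $\leq n$, $\leq n'$. Consider $s\mapsto\psi_s^*(u)$ as a function on $\{+1,-1\}^r$ with values in the ring $H^*(Y,A)$. Its iterated difference in any $n+1$ coordinates is zero: apply (\ref{bl}) to the family in which the remaining double points have been resolved. The same holds for $u'$ and $n'+1$ coordinates. By the Leibniz rule, the iterated difference of the product of these functions in all $r$ coordinates is zero. \hfill $\diamond$

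\end{document}
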